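\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ov}{\overline}
\newcommand{\cB}{\mathcal B}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title[Algebraic shifting and intersection homology]
{Intersection homology is not determined by algebraic shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intersection homology; Algebraic shifting; Pseudomanifold; Face ring.}
\subjclass[2020]{55N33, 05E45, 13F55}

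\begin{document}

\begin{abstract}
Algebraic shifting replaces a finite simplicial complex by a shifted complex
with the same face numbers and Betti numbers. Kalai posed the problem of
identifying the intersection homology groups by means of this operation.

We prove that the intersection Betti numbers of a normal oriented
pseudomanifold are determined by its shifted complex for exactly two
perversities, the zero and the top one. For every other Goresky--MacPherson
perversity, we construct arbitrarily many normal oriented pseudomanifolds
which have the same exterior shifting, the same symmetric shifting and
pairwise different intersection homologies. This applies to the two middle
perversities in each dimension at least four.
\end{abstract}

\maketitle

Algebraic shifting associates to a finite simplicial complex $K$ a shifted
complex, obtained by selecting a monomial basis of the face algebra after a
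generic change of variables. It has an exterior version, $\Delta^e(K)$, and a
symmetric version, $\Delta^s(K)$. The shifted complex has the homotopy type of
a wedge of spheres, but it retains the face numbers and the Betti numbers of
$K$ (\cite{BK,Ka2}), as well as local information such as the Cohen--Macaulay
property.

For a pseudomanifold, the groups which satisfy Poincar\'e duality are the
intersection homology groups $I^{\ov p}H_*(K)$ of Goresky and MacPherson
(\cite{GM1}). They do not depend on a stratification (\cite{GM2,King}), so they
are invariants of the simplicial complex alone. In his survey \cite{Ka2}, Kalai
singles out their identification via algebraic shifting as one of the remaining
challenges of the theory. Ordinary Betti numbers are obtained by counting certain
faces of the shifted complex, and one may hope for such a rule for each
perversity. We determine all the perversities for which a rule of any kind
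exists.

\begin{theorem}\label{thm:A}
Let $\kk$ be a field and $\ov p$ a Goresky--MacPherson perversity in dimension
$D\geq 2$. The following conditions are equivalent.
\begin{enumerate}[\rm (i)]
\item Any two normal oriented $D$-dimensional pseudomanifolds with the same
exterior shifting have isomorphic groups $I^{\ov p}H_*(-;\kk)$.
\item The perversity $\ov p$ is the zero perversity $\ov 0$ or the top
perversity $\ov t$.
\end{enumerate}
In characteristic zero, the same equivalence holds for the symmetric shifting,
and for the two shiftings taken together.
\end{theorem}

For $\ov 0$ and $\ov t$, intersection homology is ordinary cohomology or
homology. Thus the content of the theorem is the failure of (i) in all the other
cases, which we obtain in a stronger form.

\begin{theorem}\label{thm:B}
Let $\ov p\neq\ov 0,\ov t$ be a Goresky--MacPherson perversity in dimension $D$
and let $q\geq1$. Set $i=1$ if $\ov p(3)=1$ and $i=D-1$ if $\ov p(3)=0$.
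There exist normal oriented $D$-dimensional pseudomanifolds $K_0,\dots,K_q$
such that
\begin{enumerate}[\rm (a)]
\item $\Delta^e(K_0)=\dots=\Delta^e(K_q)$ over every field,
\item $\Delta^s(K_0)=\dots=\Delta^s(K_q)$ over every field of characteristic zero,
\item $\dim I^{\ov p}H_i(K_j;\kk)=j$ for each $j$ and every field $\kk$.
\end{enumerate}
\end{theorem}

The examples are boundaries of complexes made of simplices glued along a graph.
Each cycle of a chosen family in this graph turns around a singular face, and the
cycles satisfy one long linear relation. Intersection homology discards the cycles
whose singular face is large enough. If we shrink one of these faces, its cycle
is still killed by the relation. If we shrink two of them, a class appears
(Proposition~\ref{prop:IH}). In contrast, the two modifications have an additive
effect on the shifted complex. We prove this with a computation of $\Tor$ groups
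(Proposition~\ref{prop:filling}), completed in the top degree by the
nondegeneracy of a bilinear form on the cycles of the graph
(Proposition~\ref{prop:rigid}).

\medskip
Let us indicate the closest earlier works.

-- Novik and Swartz \cite{NS}, and Miller, Novik and Swartz \cite{MNS}, study the
quotients of the face ring of a singular complex by generic linear forms.
For isolated singularities, the Hilbert function of the generic Artinian
reduction is governed by the face numbers and by the maps between local and
global cohomology. Our examples have non-isolated singularities, and we have to
control the whole shifted complex.

-- Keehn and Nevo \cite{KN}, and Bulavka, Nevo and Peled \cite{BNP2}, compute
exterior shiftings of triangulated surfaces. The exterior case of
Proposition~\ref{prop:rigid} is a statement of volume rigidity, a notion related
to shifting in \cite{BNP1}.

-- Our construction is a variant of the handle additions on stacked spheres of
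\cite{Ka1}, and of the vertex and edge foldings of Basak and Swartz \cite{BS}.

\medskip
Kalai's problem is stated informally. What we settle is whether the shifted
complex determines the groups. Descriptions which use more of the face algebra
are not excluded, see Remark~\ref{rem:final}.

All (co)homologies have coefficients in the field $\kk$. Whenever the symmetric
shifting is considered, $\kk$ has characteristic zero.

\tableofcontents

\section{Pseudomanifolds and algebraic shifting}\label{sec:recall}

\begin{quote}
We fix the terminology and state the known results that we use.
\end{quote}

The \emph{size} $|\rho|$ of a face $\rho$ is its number of vertices. The empty
set is a face.

\begin{definition}
A \emph{pseudomanifold} of dimension $D=d-1$ is a finite simplicial complex whose
facets have size $d$ and in which each face of size $d-1$ lies in exactly two
facets. It is \emph{normal} if the link of each face of size at most $d-2$ is
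connected, and \emph{oriented} if its facets are coherently oriented.
\end{definition}

We stratify a pseudomanifold by its skeleta of codimension at least two.
A \emph{Goresky--MacPherson perversity} is a map
$\ov p\colon\{2,\dots,D\}\to\mathbb N$ with $\ov p(2)=0$ and
$\ov p(c)\leq\ov p(c+1)\leq\ov p(c)+1$. The top perversity is $\ov t(c)=c-2$.
An $i$-chain is \emph{allowable} if it meets the skeleton of codimension $c$ in
dimension at most $i-c+\ov p(c)$, for each $c$. The allowable chains with
allowable boundary define $I^{\ov p}H_*$. If $K$ is normal and oriented, we have
\begin{equation}\label{eq:GM}
I^{\ov t}H_i(K)\cong H_i(K),\qquad
I^{\ov p}H_i(K)\cong I^{\ov t-\ov p}H_{D-i}(K)^*,
\end{equation}
see \cite{GM1,GM2}. The first isomorphism holds for every normal CS set
(\cite[Proposition~5.4]{CST}), hence for the open subsets of $|K|$.

\medskip
Let $L$ be a simplicial complex with $n$ vertices. We treat the two versions of
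shifting simultaneously. The \emph{face algebra} $M(L)$ is the exterior algebra
(\emph{exterior case}) or the polynomial algebra (\emph{symmetric case}) on
variables $x_v$ of degree one, divided by the monomials whose support is not a
face. For a simplex $\sigma$, we write $M(\sigma)$ for the free algebra on its
vertices. We adjoin to $\kk$ algebraically independent elements $\xi_i(v)$,
which does not change any Betti number, and we set
$$\theta_i=\sum_v\xi_i(v)\,x_v,\qquad 1\leq i\leq n.$$
We order the monomials in the $\theta_i$ lexicographically: $u>u'$ if $u$ has the
larger exponent at the first index where the exponents differ.

\begin{definition}
A monomial is \emph{standard} if, in $M(L)$, it is not a linear combination of
larger monomials of the same degree. The standard monomials form a basis $\cB(L)$
of $M(L)$. The two shiftings are
\begin{align*}
\Delta^e(L)&=\{\{i_1,\dots,i_m\}\mid \theta_{i_1}\cdots\theta_{i_m}\in\cB(L),\
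i_1<\dots<i_m\},\\
\Delta^s(L)&=\{\{i_1-m+1,\,i_2-m+2,\dots,i_m\}\mid
\theta_{i_1}\cdots\theta_{i_m}\in\cB(L),\ m\leq i_1\leq\dots\leq i_m\}.
\end{align*}
\end{definition}

\begin{proposition}[\cite{BK,Ka2,AHH}, {\cite[Chapter 11]{HH}}]\label{prop:known}
The following properties hold in both cases.
\begin{enumerate}[\rm (a)]
\item A divisor of a standard monomial is standard. So is a non-zero monomial
obtained from a standard one by lowering the index of one factor.
\item The shifting is a simplicial complex with the same face numbers and Betti
numbers as $L$. If $\dim L=d-1\geq1$, it has exactly $\dim H_{d-1}(L)$ faces of
size $d$ which do not contain $1$.
\end{enumerate}
\end{proposition}

A graph is \emph{$h$-degenerate} if its vertices can be deleted one at a time,
each one having at most $h$ remaining neighbours when it is deleted.
The next two facts are classical.

\begin{lemma}\label{lem:basic}
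\begin{enumerate}[\rm (a)]
\item The standard monomials of the cone over $L$ are the non-zero products
$\theta_1^e\,u^+$, where $e\geq0$, $u\in\cB(L)$, and $u^+$ is obtained from $u$
by raising all indices by one.
\item Suppose that the graph of $L$ is $h$-degenerate. A standard monomial has at
most one factor of index $>h$ in the exterior case, and at most one factor of
index $>h+1$ in the symmetric case.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The face algebra of the cone is free over the subalgebra generated by
$\theta_1$. Its quotient by $\theta_1$ is $M(L)$, in which
$\theta_2,\theta_3,\dots$ are generic.

(b) Let $h'=h$ or $h+1$, according to the case. It suffices to show that
$M(L)/(\theta_1,\dots,\theta_{h'})$ vanishes in degree two. We consider the
vertices $v$ in the order of deletion. By induction, $x_ux_v=0$ if $u$ has
already been deleted. The $h'$ relations $\theta_ix_v=0$ then involve at most
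$h'$ products $x_ux_v$, with a generic matrix of coefficients. Hence all these
products vanish.
\end{proof}

\section{Graphs of simplices}\label{sec:graphs}

\begin{quote}
We introduce a class of complexes whose boundaries are normal pseudomanifolds,
and we construct our examples in this class.
\end{quote}

Let $B$ be a complex whose facets have size $d+1$, with $d\geq3$. A \emph{ridge}
is a face of size $d$. We suppose that each ridge lies in at most two facets, and
we call it \emph{interior} if it lies in two. The \emph{dual graph} $\Gamma$ has
the facets as vertices and the interior ridges as edges. For a face $\rho$, we
denote by $\Gamma_\rho$ the subgraph induced by the facets containing $\rho$.

\begin{definition}\label{def:graph}
The complex $B$ is a \emph{graph of $d$-simplices} if $\Gamma_\rho$ is connected
for every face $\rho$, and is a tree when $|\rho|\geq d-2$. Its \emph{boundary}
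$\partial B$ is generated by the ridges which are not interior.

A vertex $v$ is \emph{short} if it lies in exactly two facets, $\rho uv$ and
$\rho vw$ with $|\rho|=d-1$, and if the interior ridges of these two facets are
exactly $\rho u$, $\rho v$ and $\rho w$. (Juxtaposition denotes union.)
We say that $B$ has \emph{enough short vertices} if there are short vertices
$v_1,\dots,v_N$, no two in the same facet, such that removing from $\Gamma$ the
$N$ interior ridges containing them leaves a tree.
\end{definition}

The cone over a graph of $d$-simplices is a graph of $(d+1)$-simplices with the
same dual graph. It inherits an orientation and enough short vertices.

\begin{lemma}\label{lem:boundary}
If $B$ is an oriented graph of $d$-simplices, then $K=\partial B$ is a normal
oriented pseudomanifold of dimension $d-1$. The faces of $B$ which are not in $K$
are the facets and the interior ridges.
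\end{lemma}

\begin{proof}
If $|\rho|=d-1$, the link of $\rho$ in $B$ is a path, since $\Gamma_\rho$ is a
tree. Its two ends give exactly two facets of $K$ containing $\rho$. Thus $K$ is
a pseudomanifold containing all the faces of $B$ of size at most $d-1$.
If $|\rho|=d-2$, the link in $B$ is a triangulated polygon and the link in $K$ is
its boundary circle. If $|\rho|\leq d-3$, the two links have the same graph, which
is connected because $\Gamma_\rho$ is. Finally, the boundary of the fundamental
chain of $B$ orients $K$.
\end{proof}

We define words $W_\kappa$ in the letters $1,\dots,\kappa$. Set $W_1=11$. The word
$W_\kappa$ is obtained from $W_{\kappa-1}$ by raising each letter by one, then
inserting $11$ at both ends and between any two consecutive letters. Its length
is $\ell=3^\kappa-1$.

\begin{definition}
Let $\tau,\tau'$ be sets of size $d$, with $\kappa=d-|\tau\cap\tau'|\geq1$.
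Choose a bijection $u_i\mapsto u'_i$, $1\leq i\leq\kappa$, from
$\tau\setminus\tau'$ to $\tau'\setminus\tau$. We start with $\tau_0=\tau$, where
$u_i$ occupies the place $i$, and we read $W_\kappa$. The letter $i$ replaces the
vertex in place $i$ by a new vertex, except that its last occurrence puts $u'_i$
in this place. We obtain sets $\tau_0,\dots,\tau_\ell=\tau'$. The \emph{tube}
from $\tau$ to $\tau'$ is the complex with facets $\tau_{t-1}\cup\tau_t$,
$1\leq t\leq\ell$.
\end{definition}

Ordering the $\tau_t$ by places shows that a tube transports an orientation of
$\tau$ to its image by the chosen bijection, extended by the identity of
$\tau\cap\tau'$.

\begin{lemma}\label{lem:tube}
In a tube, each vertex lies in a set of consecutive facets, and no facet meets
both $\tau\setminus\tau'$ and $\tau'\setminus\tau$. The new vertices can be
deleted one at a time from the graph of the tube, each one having at most $d+1$
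remaining neighbours.
\end{lemma}

\begin{proof}
The first property is clear. The letter $\kappa$ occurs twice, and each other
letter occurs both before and after these two occurrences. This gives the second
property.

For the last one, we first delete the vertices created by the first letter of a
pair $11$. Each has two neighbours in place $1$ and $d-1$ other neighbours. Any
other new vertex in place $1$ lives during exactly one letter different from $1$,
and its two neighbours in place $1$ are now deleted. So it has $d$ remaining
neighbours, and we delete it. The remaining new vertices are not adjacent to
$u_1$ or $u_1'$. They are the new vertices of a tube with parameters $d-1$ and
$\kappa-1$, and we conclude by induction on $\kappa$.
\end{proof}

Let $\Phi_1,\dots,\Phi_4$ be the faces of a tetrahedron in $\mathbb R^3$. We
subdivide them into convex polygons, called \emph{cells}, in such a way that no
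point lies in more than three cells. The boundaries of the cells form a trivalent
graph $\Gamma^0$ with straight edges, whose vertices we call \emph{nodes}.
We introduce a \emph{label} $\sa_f$ with \emph{support} $f$ for each cell $f$,
and a label $\sbb_i$ with support $\Phi_i$ for each $i$. Two labels are
\emph{adjacent} if their supports meet.

\begin{lemma}\label{lem:cells}
There is such a subdivision with the following properties. Each $\Phi_i$ contains
at least five cells, there are disjoint cells $f_1\subset\Phi_1$ and
$f_2\subset\Phi_2$, and the adjacency graph of the labels is $6$-degenerate.
\end{lemma}

\begin{proof}
Cut $\Phi_1$ into a triangle $z$ and a trapezoid, by a segment parallel to
$\Phi_1\cap\Phi_2$. Cut the trapezoid into three consecutive pieces $w',w,w''$, by
two disjoint segments joining interior points of its parallel sides. The label
$\sa_w$ is adjacent to those of the cells $w',w'',z,\Phi_2$, and to
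$\sbb_1,\sbb_2$. After its deletion, $\sa_{w'}$ and $\sa_{w''}$ have six
neighbours each. After their deletion, $\sa_z$ has five, and then only seven
labels remain. So this first subdivision is $6$-degenerate.

Now cut off, from a cell containing a vertex of the tetrahedron, a very small
triangle at this vertex. The rest of the cell keeps its label. The new triangle
meets three other cells and three faces $\Phi_i$, and no adjacency is created
between old labels. Thus $6$-degeneracy is preserved. We repeat this operation
until each face has at least five cells. Any cell contained in $z$ is disjoint
from $\Phi_2$.
\end{proof}

We fix this subdivision and an integer $d\geq5$. Given $E\subset\{f_1,f_2\}$, we
\emph{erase} the labels $\sa_f$ with $f\in E$. For a node, an edge or a cell $y$,
let $\sigma_y$ be the set of non-erased labels whose support contains $y$.
In particular, for a cell $f\subset\Phi_i$, we have
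$$\sigma_f=\{\sa_f,\sbb_i\}\ \text{ if } f\notin E,\qquad
\sigma_f=\{\sbb_i\}\ \text{ if } f\in E.$$
The \emph{block of type $E$} is built in three steps.

\smallskip
$\bullet$ \emph{Simplices at the nodes.} Let $x$ be a node. For each of the three
cells $f$ containing $x$, set $\sa_{f,x}=\sa_f$ if $f\notin E$, and let
$\sa_{f,x}$ be a new vertex otherwise. Together with $\sigma_x$, this makes at
most six vertices. We add further new vertices to get a simplex $F_x$ of size
$d+1$. The vertices of $F_x\setminus\sigma_x$ are called \emph{private}.

\smallskip
$\bullet$ \emph{Tubes along the edges.} Let $e$ be an edge of $\Gamma^0$ with ends
$x,x'$. Let $f$ be the cell at $x$ which does not contain $e$, and set
$\tau_{x,e}=F_x\setminus\{\sa_{f,x}\}$. If $x$ is a vertex of the tetrahedron and
$f\subset\Phi_i$, we also allow the choice $\tau_{x,e}=F_x\setminus\{\sbb_i\}$.
The three ridges chosen in $F_x$ are distinct. Since supports are convex, we have
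$\tau_{x,e}\cap\tau_{x',e}=\sigma_e$. We add a tube from $\tau_{x,e}$ to
$\tau_{x',e}$. Its parameter $\kappa=d-|\sigma_e|$ is at least $1$, and it is at
least $2$ if $e$ does not lie on an edge of the tetrahedron.

\smallskip
$\bullet$ \emph{Orientation.} Orient $F_x$ arbitrarily if $x$ is a vertex of the
tetrahedron or is interior to some $\Phi_i$. Follow each edge of the tetrahedron
from one end to the other, and orient the intermediate $F_x$ so that the
successive tubes are coherent. For the last tube we have two choices for the
final ridge. Exchanging $\sa_{f,x}$ and $\sbb_i$, in this ridge and in the
bijection, reverses the comparison of orientations. So one of the two choices is
coherent. All the remaining tubes have $\kappa\geq2$, and we make them coherent
by choosing the parity of the bijection.

\begin{definition}\label{def:examples}
Let $0\leq j\leq q$, with $q\geq1$. Take $2q$ disjoint blocks: $j$ of each of the
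types $\emptyset$ and $\{f_1,f_2\}$, and $q-j$ of each of the types $\{f_1\}$ and
$\{f_2\}$. Arrange them in a row. Join any two consecutive blocks by a coherent
tube with $\kappa=d$, between unused ridges of simplices $F_x$. We denote the
resulting complex by $B_j(d)$.

For $r\geq0$ and $d-r\geq5$, let $B_j(d,r)$ be the $r$-fold cone over $B_j(d-r)$,
and set $K_j(d,r)=\partial B_j(d,r)$.
\end{definition}

From now on, a cell means a cell of one of the $2q$ blocks. We orient the cells
by an orientation of the boundary of the tetrahedron.

\begin{proposition}\label{prop:construction}
The complex $B_j(d)$ is an oriented graph of $d$-simplices with enough short
vertices, and it has the following properties.
\begin{enumerate}[\rm (a)]
\item The numbers of facets, of interior ridges, and of cells $f$ with a given
value of $|\sigma_f|$, do not depend on $j$.
\item The graph of $B_j(d)$ is $(d+1)$-degenerate.
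\item If $\rho\neq\emptyset$, evaluation on the boundaries of the cells identifies
$H^1(\Gamma_\rho)$ with the space of functions on $\{f\mid\rho\subset\sigma_f\}$.
It identifies $H^1(\Gamma)$ with the space of functions on the set of all cells
whose sum on each block is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ denote for the moment the graph given by the construction. It is a
subdivision of $2q$ copies of $\Gamma^0$ joined by bridges, which gives the last
assertion of (c). Let $\rho$ be a non-empty face. If $\rho$ contains a new vertex
of a tube, then $\Gamma_\rho$ is a path, by Lemma~\ref{lem:tube}. Otherwise, the
same lemma shows that $\rho$ lies in some $F_x$. It also shows that the facets of
a tube from $\tau$ to $\tau'$ which contain $\rho$ make up the whole tube if
$\rho\subset\tau\cap\tau'$, and otherwise at most a proper segment issuing from
one end.

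Hence $\Gamma_\rho$ is a tree if $\rho$ contains a private vertex. If $\rho$
consists of labels, then $\Gamma_\rho$ deformation retracts onto a subdivision of
$\Gamma^0\cap X$, where $X$ is the intersection of the supports of these labels.
The set $X$ is a non-empty convex union of nodes, edges and cells. So its
$1$-skeleton $\Gamma^0\cap X$ is connected, and the boundaries of the cells of $X$
form a basis of its cycles. This proves (c). It also proves that $\Gamma_\rho$ is
a tree for $|\rho|\geq3$, and we have $d-2\geq 3$.

The edges of $\Gamma$ at a given facet correspond to distinct ridges. Since all
the $\Gamma_\rho$ are connected, it follows that a ridge lies in at most two facets
and that $\Gamma$ is the dual graph. The first new vertex of a tube is short.
Taking this vertex in each tube outside a maximal tree of the graph of nodes and
tubes, we obtain enough short vertices.

(a) The length of a tube depends only on its parameter $\kappa$. No edge of
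$\Gamma^0$ borders both $f_1$ and $f_2$. So the blocks of types $\emptyset$ and
$\{f_1,f_2\}$ have together the same family of parameters as those of types
$\{f_1\}$ and $\{f_2\}$. They also have the same number of erased labels.

(b) Delete the new vertices of the tubes, using Lemma~\ref{lem:tube}. Each
remaining edge lies in some $F_x$. Delete next the private vertices, which have
$d$ neighbours at most. Conclude with Lemma~\ref{lem:cells} and $6\leq d+1$.
\end{proof}

\section{Intersection homology of the examples}\label{sec:IH}

\begin{quote}
We show that intersection homology counts the blocks with two erased labels.
\end{quote}

\begin{proposition}\label{prop:IH}
Set $c=d-r-2\geq3$, and let $\ov p$ be a Goresky--MacPherson perversity with
$\ov p(c)=\ov p(c+1)=c-2$. Then $\dim I^{\ov p}H_1(K_j(d,r))=j$.
\end{proposition}

\begin{proof}
Write $B=B_j(d,r)$ and $K=\partial B$. Let $U'$ be the complement in $|B|$ of the
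closed faces of size at most $r+1$, and set $U=U'\cap|K|$. Thus $U$ is the
complement in $|K|$ of the skeleton of codimension $c+1$.

\smallskip
$\bullet$ \emph{First step: $I^{\ov p}H_1(K)\cong H_1(U')$.}
For $c'>c$ we have $\ov p(c')\leq c'-3$. So the allowable chains of dimension at
most two lie in $U$. For $c'\leq c$ we have $\ov p(c')=\ov t(c')$. As $U$ is normal,
we get $I^{\ov p}H_1(K)=I^{\ov t}H_1(U)\cong H_1(U)$.

We pass from $U$ to $U'$ by attaching the convex sets $\tau\cap U'$, for the
interior ridges $\tau$, and then the convex sets $F\cap U'$, for the facets $F$.
Each of them is attached along a sphere minus a subpolyhedron of codimension at
least $c\geq3$, which is simply connected. Hence $H_1(U)\cong H_1(U')$.

\smallskip
$\bullet$ \emph{Second step: computation of $H^1(U')$.}
Consider on $|B|$ the complex of sheaves
$\bigoplus_F\kk_F\to\bigoplus_\tau\kk_\tau$, indexed by the facets and the interior
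ridges. Its stalk at an interior point of $\rho$ is the cochain complex of
$\Gamma_\rho$. So its cohomology sheaves are the constant sheaf and a sheaf
$\mathcal H$ with stalks $H^1(\Gamma_\rho)$. The sets $F\cap U'$ and $\tau\cap U'$
being convex and non-empty, its hypercohomology on $U'$ is $H^*(\Gamma)$. We obtain
an exact sequence
$$0\to H^1(U')\to H^1(\Gamma)\to H^0(U';\mathcal H).$$
Therefore $H^1(U')$ consists of the classes which vanish on $\Gamma_\rho$ for each
face $\rho$ of size at least $r+2$. The $r$ cone vertices have no influence on
$\Gamma_\rho$. By Proposition~\ref{prop:construction}(c), these classes are the
functions on the cells which vanish when $|\sigma_f|=2$ and have sum zero on each
block. A block of type $\{f_1,f_2\}$ contributes one dimension and the other
blocks contribute none.
\end{proof}

\section{Standard monomials of the complexes $B_j$}\label{sec:filling}

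\begin{quote}
We prove that the complexes $B_j(d,r)$ have the same standard monomials.
The main tool is a complex of face algebras of simplices.
\end{quote}

\begin{proposition}\label{prop:filling}
The set $\cB(B_j(d,r))$ does not depend on $j$. Moreover, each of its elements has
\begin{itemize}
\item in the exterior case, at most one factor of index $\geq d+2$ and at most two
factors of index $\geq d$,
\item in the symmetric case, at most one factor of index $\geq d+3$ and at most two
factors of index $\geq d+2$.
\end{itemize}
\end{proposition}

By Lemma~\ref{lem:basic}(a), it suffices to treat the case $r=0$. In the rest of
this section we write $B=B_j(d)$ and $M=M(B)$. We use the following notation, where
$\mathrm{Div}^i$ denotes the $i$-th divided power.
$$
\begin{array}{l|ccc}
 & J & G^i & h_0\\ \hline
\text{exterior case} & d & \mathrm{Div}^i & 2\\
\text{symmetric case} & d+1 & \Lambda^i & 4
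\end{array}
$$
Let $A$ be the free exterior or polynomial algebra on $\theta_1,\dots,\theta_J$, and
let $V_h$ be the span of $\theta_1,\dots,\theta_h$, for $0\leq h\leq J$. Given a
monomial $w\in A$, we denote by $I_w\subset A$ the ideal spanned by the monomials
$w'>w$, of any degree. For a simplex $\sigma$ with $|\sigma|\leq2$, we have
$M(\sigma)=A/(Y_\sigma)$, where $Y_\sigma$ is the kernel of the restriction
$V_J\to M(\sigma)_1$. In particular $M(\emptyset)=\kk$ and $Y_\emptyset=V_J$.

The next lemma is the usual computation for an ideal with linear quotients
(see \cite{HH}), with coefficients in $M(\sigma)$.

\begin{lemma}\label{lem:tor}
Fix $w$ and a degree $m$. There are integers $0\leq g\leq h\leq J$ such that, for
$|\sigma|\leq2$,
$$\Tor_3^A(M(\sigma),A/I_w)_m\cong G^3(Y_\sigma\cap V_h)/G^3(Y_\sigma\cap V_g),$$
compatibly with the augmentation $M(\sigma)\to\kk$.
\end{lemma}

\begin{proof}
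Let $Y,Z$ be subspaces of $V_J$. The Cartan resolution in the exterior case, and the
Koszul resolution in the symmetric case, give
$$\Tor^A_i(A/(Y),A/(Z))\cong G^i(Y\cap Z)\otimes A/(Y+Z).$$
By genericity, we have $Y_\sigma+V_h=V_J$ or $Y_\sigma\cap V_h=0$. Hence, for
$i\geq1$,
\begin{equation}\label{eq:linear}
\Tor_i^A(M(\sigma),A/(V_h))\cong G^i(Y_\sigma\cap V_h),
\quad\text{concentrated in degree } i.
\end{equation}
For $g\leq h$ and $i\geq1$, the long exact sequence of $\Tor$ then gives
\begin{equation}\label{eq:layer}
\Tor_i^A(M(\sigma),(V_h)/(V_g))\cong
G^{i+1}(Y_\sigma\cap V_h)/G^{i+1}(Y_\sigma\cap V_g),
\end{equation}
concentrated in degree $i+1$.

Write $w=\theta_1^{e_1}\cdots\theta_J^{e_J}$. The ideal $I_w$ is generated by the
non-zero monomials among the
$\theta_1^{e_1}\cdots\theta_l^{e_l}\cdot\theta_l$, $1\leq l\leq J$.
Let $I(t)$ be the ideal generated by those of degree at most $t$. The generators of
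degree $t$, if there are any, have the form $w'\theta_l$ with $g<l\leq h$, for one
monomial $w'$, and we have $I(t-1):w'=(V_g)$. So $I(t)/I(t-1)$ is isomorphic to
$(V_h)/(V_g)$, with degrees raised by $t-1$. (Take $g=h$ if there is no such
generator.)

By \eqref{eq:layer}, for $i\geq1$, the group $\Tor_i^A(M(\sigma),I(t)/I(t-1))$ is
concentrated in degree $t+i$. In degree $m$, the group $\Tor_2$ can therefore be
non-zero only for $t=m-2$. The layers with $t<m-2$ have no $\Tor_1$ in this degree,
and those with $t>m-2$ have no $\Tor_3$. Consequently,
$$\Tor_3^A(M(\sigma),A/I_w)_m\cong\Tor_2^A(M(\sigma),I_w)_m\cong
\Tor_2^A(M(\sigma),I(m-2)/I(m-3))_m,$$
and we apply \eqref{eq:layer}. All these isomorphisms are natural in $M(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $g<h$ and let $f$ run over the cells of a block of type $E$. The span of the
images of the spaces $G^3(Y_{\sigma_f}\cap V_h)$ in $G^3(V_h)/G^3(V_g)$ is zero if
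$h<h_0$, has dimension $|E|$ if $h=h_0$, and is the whole space if $h>h_0$.
\end{lemma}

\begin{proof}
The space $Y_{\sigma_f}\cap V_h$ has dimension $\max(h-|\sigma_f|,0)$. So
$G^3(Y_{\sigma_f}\cap V_h)$ is zero if $h<h_0$, or if $h=h_0$ and $f\notin E$.

Let $h=h_0$. Each hyperplane $Y\subset V_h$ defines a line $G^3(Y)$. We have to
consider the generic hyperplanes defined by $\sbb_1$ and $\sbb_2$, and the
hyperplane $V_{h-1}$, which contains $V_g$. The three corresponding lines are
independent. In the symmetric case, this follows from
$\Lambda^3\kk^4\cong(\kk^4)^*$. In the exterior case, it says that three distinct
points of the projective line impose independent conditions on binary cubics.

Let $h>h_0$. The dual of $G^3(V_h)$ is the part of degree three of an algebra $R$
on $V_h^*$, which is polynomial in the exterior case and exterior in the symmetric
case. Each vertex defines a generic element of $V_h^*$. The annihilator of
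$G^3(Y_\sigma\cap V_h)$ is the part of degree three of the ideal generated by the
vertices of $\sigma$. Now, in a polynomial algebra on at least two variables, or
in an exterior algebra on at least four variables, an element of degree three
which is divisible by each of four generic linear forms is zero.

Let $P\in R_3$ annihilate all the spaces under consideration. Each face $\Phi_i$
contains at least four cells $f\notin E$. Applying the preceding observation to
$R/(\sbb_i)$ and to the corresponding forms $\sa_f$, we see that $\sbb_i$ divides
$P$. This holds for $i=1,\dots,4$, and the same observation gives $P=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
We proceed in three steps.

\smallskip
$\bullet$ \emph{First step: the Hilbert function of $M/I_wM$ does not depend on $j$.}
Set
$$P^0=\bigoplus_F M(F),\qquad P^1=\bigoplus_\tau M(\tau),\qquad
P^2=\bigoplus_f M(\sigma_f),$$
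where the sums run over the facets, the interior ridges and the cells. Signed
restriction maps define a complex of graded $A$-modules,
\begin{equation}\label{eq:resolution}
0\to M\to P^0\to P^1\to P^2\to\kk^{2q}\to0.
\end{equation}
Here $P^0\to P^1$ is the coboundary of $\Gamma$, the map $P^1\to P^2$ sums along
the boundary of each cell, and the last map sums the constant terms on each block.
Let us split this complex according to the monomials in the $x_v$. For a monomial
with support $\rho$, the part $P^0\to P^1$ is the cochain complex of $\Gamma_\rho$.
So the complex is exact, by the connectedness of $\Gamma_\rho$ and
Proposition~\ref{prop:construction}(c). In particular, the Hilbert function of $M$,
and hence the number of vertices, does not depend on $j$.

Fix $w$ and $m$. Set $T_i(X)=\Tor_i^A(X,A/I_w)_m$ and
$\chi(X)=\dim T_0(X)-\dim T_1(X)+\dim T_2(X)$. The module $P^0$ is free. The module
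$M(\tau)$ is free in the exterior case, and is the quotient of $A$ by a linear form
in the symmetric case. So $T_2(P^1)=0$. Let $C\subset P^1$ and $Z\subset P^2$ be
the images of the maps of \eqref{eq:resolution}. The three long exact sequences of
$\Tor$ give
\begin{align*}
\dim T_0(M)&=\chi(P^0)+\dim T_1(C)-\dim T_0(C),\\
\dim T_1(C)-\dim T_0(C)&=\chi(Z)-\chi(P^1),\\
\chi(Z)&=\chi(P^2)-\chi(\kk^{2q})+\dim\coker\big(T_3(P^2)\to T_3(\kk^{2q})\big).
\end{align*}
Adding them, we get
\begin{equation}\label{eq:formula}
\begin{split}
\dim(M/I_wM)_m={}&\chi(P^0)-\chi(P^1)+\chi(P^2)-\chi(\kk^{2q})\\
&+\dim\coker\big(T_3(P^2)\to T_3(\kk^{2q})\big).
\end{split}
\end{equation}
By genericity, $\chi(M(\sigma))$ depends only on the size of the simplex $\sigma$.
So the first four terms do not depend on $j$, by
Proposition~\ref{prop:construction}(a). The cokernel is a direct sum over the blocks.
By Lemmas~\ref{lem:tor} and~\ref{lem:span}, its dimension depends only on $w$, $m$,
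$q$ and on the sum of the numbers $|E|$ over the blocks. This sum is $2q$ for
every $j$.

\smallskip
$\bullet$ \emph{Second step: the bounds on the factors.}
The first bound follows, in each case, from Lemma~\ref{lem:basic}(b) and
Proposition~\ref{prop:construction}(b). For the second one, it suffices to prove
that $M/(V_h)M$ vanishes in degree three, with $h=d-1$ in the exterior case and
$h=d+1$ in the symmetric case. The ideal $(V_h)$ is $I_{\theta_d}$ in the first
case and $I_1$ in the second. We apply \eqref{eq:formula} with $m=3$.
As $h>h_0$, the cokernel vanishes by \eqref{eq:linear} and Lemma~\ref{lem:span}.
The quotients of $M(F)$ and $M(\tau)$ by $V_h$ live in degrees at most two, and the
only non-zero higher $\Tor$ of these modules is $\Tor_1$ of $M(\tau)$ in the
symmetric case, in degree one. For $M(\sigma_f)$ and $\kk$, the group $\Tor_i$ lives
in degree $i$. So the first four terms also vanish.

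\smallskip
$\bullet$ \emph{Third step: determination of $\cB(B)$.}
Write each monomial as $wu$, where the \emph{prefix} $w$ belongs to $A$ and $u$
involves only indices $>J$. The monomials of degree $m$ with prefix $>w$ are larger
than all the others of this degree, and they span $(I_wM)_m$. So $\dim(M/I_wM)_m$
is the number of standard monomials of degree $m$ with prefix $\leq w$. By the first
step, the number of standard monomials with a given degree and a given prefix does
not depend on $j$.

If $wu$ is standard, the first bound shows that $u=1$ or $u=\theta_{J+1}^e\theta_l$
with $l\geq J+1$. When the prefix and the degree are fixed, the values of $l$ which
occur form an initial segment of the possible values, by
Proposition~\ref{prop:known}(a). So they are determined by their number.
\end{proof}

\section{Passing to the boundary}\label{sec:boundary}

\begin{quote}
A graph of $d$-simplices and its boundary have the same face algebra in degrees
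smaller than $d$. In this section we compare them in degree $d$.
\end{quote}

We define an ideal $I^0=I'+(\mu)$, where $\mu$ is a monomial of degree $d-1$, by
\begin{align*}
I'&=(\theta_1\theta_2), & \mu&=\theta_1\theta_3\theta_4\cdots\theta_d
&&\text{in the exterior case},\\
I'&=(\theta_1,\dots,\theta_{d-1},\theta_d^2), & \mu&=\theta_d\,\theta_{d+1}^{d-2}
&&\text{in the symmetric case}.
\end{align*}
In degree $d$, the monomials of $I^0$ are larger than all the other monomials.
For an ordered face $\tau$, we denote by $x_\tau$ the product of its variables.

\begin{proposition}\label{prop:rigid}
Let $B$ be an oriented graph of $d$-simplices with enough short vertices. The
elements $x_\tau$, where $\tau$ runs over the interior ridges, are linearly
independent in $M(B)/I^0M(B)$.
\end{proposition}

\begin{proof}
For an ordered set $S$ of $s$ vertices, let $[S]$ be the determinant of the matrix
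$(\xi_i(v))$, $1\leq i\leq s$, $v\in S$. Set
$\xi(v)=(\xi_1(v),\dots,\xi_d(v))\in\kk^d$. We order each facet according to its
orientation and each ridge arbitrarily, and we denote by $\varepsilon(F,\tau)$ the
incidence numbers. As $B$ is oriented, $H_1(\Gamma)$ is the space of functions
$\varphi$ on the interior ridges such that
$\sum_{\tau\subset F}\varepsilon(F,\tau)\varphi_\tau=0$ for each facet $F$.

\smallskip
$\bullet$ \emph{First step: two linear forms for each facet.}
We define $\alpha_F$ and $\beta_F$ on $M(B)_d$, through the restriction to $M(F)$.
In the exterior case, $\alpha_F(z)$ and $\beta_F(z)$ are the coefficients of $x_F$
in $\theta_1z$ and in $\theta_2z$. In the symmetric case, we have
$M(F)=\kk[\theta_1,\dots,\theta_{d+1}]$, and $\alpha_F(z)$ and $\beta_F(z)$ are the
coefficients in $z$ of $\theta_{d+1}^d$ and of $\theta_d\theta_{d+1}^{d-1}$.
In both cases, $\alpha_F$ vanishes on $I^0M(B)$ and $\beta_F$ vanishes on $I'M(B)$.

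Set $\lambda_F(v)=\beta_F(\mu x_v)$. This vector is supported on $F$. For $v\in F$,
it equals $\pm[F\setminus v]$ in the exterior case. In the symmetric case it is the
coefficient of $\theta_{d+1}$ in $x_v$, that is, $\pm[F\setminus v]/[F]$. Since
$\beta_F(\mu\theta_i)=0$ for $i\leq d$, the vector $\lambda_F$ spans the line of
linear relations between the $\xi(v)$, $v\in F$.

Let $\tau=F\setminus u$. A direct computation gives
\begin{equation}\label{eq:alphabeta}
\alpha_F(x_\tau)=\varepsilon(F,\tau)\,\eta_F\,\eta_\tau,\qquad
\beta_F(x_\tau)=\alpha_F(x_\tau)\,\omega_F(u),
\end{equation}
with the following values. In the exterior case,
$$\eta_F=\prod_{v\in F}\xi_1(v),\qquad \eta_\tau=\prod_{v\in\tau}\xi_1(v)^{-1},
\qquad \omega_F(u)=\frac{\xi_2(u)}{\xi_1(u)}.$$
In the symmetric case, if $\lambda'_F(v)$ denotes the coefficient of $\theta_d$ in
$x_v\in M(F)$,
$$\eta_F=(-1)^d[F]\prod_{v\in F}\lambda_F(v),\qquad \eta_\tau=[\tau]^{-1},\qquad
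\omega_F(u)=\sum_{v\in F\setminus u}\frac{\lambda'_F(v)}{\lambda_F(v)}.$$

\smallskip
$\bullet$ \emph{Second step: a bilinear form on $H_1(\Gamma)$.}
Any combination of the $x_\tau$ can be written
$z(\varphi)=\sum_\tau\eta_\tau^{-1}\varphi_\tau x_\tau$. Suppose that
$z(\varphi)\in I^0M(B)$. Applying the forms $\alpha_F$, we find that
$\varphi\in H_1(\Gamma)$.

For each interior ridge $\tau$, let $\nu_\tau$ be the vector supported on $\tau$
such that $\sum_v\nu_\tau(v)\xi(v)=(0,\dots,0,1)$. Let $\gamma\in H_1(\Gamma)$. The
vector $\sum_{\tau\subset F}\varepsilon(F,\tau)\gamma_\tau\nu_\tau$ is a linear
relation supported on $F$. So it equals $y_F(\gamma)\lambda_F$, for a scalar
$y_F(\gamma)$. Each interior ridge occurs twice with opposite signs, whence
$\sum_Fy_F(\gamma)\lambda_F=0$. It follows that $\sum_Fy_F(\gamma)\beta_F$ vanishes
on $\mu M(B)_1$, and thus on $(I^0M(B))_d$. Therefore $\varphi$ is in the right
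kernel of the bilinear form on $H_1(\Gamma)$ defined by
$$Q=\sum_FQ_F,\qquad Q_F(\gamma,\varphi)=y_F(\gamma)\,\beta_F(z(\varphi)).$$
It remains to prove that $Q$ is nondegenerate. Observe that $Q_F$ involves only the
indeterminates attached to the vertices of $F$.

\smallskip
$\bullet$ \emph{Third step: the contribution of a short vertex.}
Let $v$ be a short vertex, with facets $F=\rho uv$ and $F'=\rho vw$. A cycle takes
the same value, up to fixed signs, on $\rho u$, $\rho v$ and $\rho w$. Hence
$$(Q_F+Q_{F'})(\gamma,\varphi)=t_v\,\gamma_{\rho v}\,\varphi_{\rho v},$$
for a scalar $t_v$. We claim that the rational function $t_v$ depends on the
indeterminates attached to $v$. Take $\gamma_{\rho v}=\varphi_{\rho v}=1$.
By Cramer's rule and \eqref{eq:alphabeta},
$$y_F(\gamma)\lambda_F(v)=\pm\frac{[\rho]}{[\rho v]},\qquad
\beta_F(z(\varphi))=\pm\eta_F\,(\omega_F(u)-\omega_F(v)),$$
and similar formulas hold for $F'$. In the exterior case we obtain
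$$t_v=\pm\frac{[\rho]\prod_{a\in\rho}\xi_1(a)}{[\rho v]}
\left(\frac{[uv]}{[\rho u]}\pm\frac{[vw]}{[\rho w]}\right).$$
The parenthesis is a non-zero linear form in $\xi_1(v),\xi_2(v)$. The denominator
$[\rho v]$ is a linear form in $\xi(v)$ which involves $\xi_d(v)$, and $d\geq3$.
This proves the claim in this case.

In the symmetric case, Jacobi's formula for the minors of an inverse matrix gives
$\lambda'_F(u)\lambda_F(v)-\lambda'_F(v)\lambda_F(u)=\pm[\rho]/[F]$. We deduce
$$Q_F(\gamma,\varphi)=
\pm\frac{[\rho]^2\prod_{a\in\rho}[F\setminus a]}{[\rho u]\,[\rho v]\,[F]^{d-2}}.$$
This function has a pole along the irreducible hypersurface $[F]=0$, and the
corresponding function for $F'$ has none. As $[F]$ involves $\xi_{d+1}(v)$, the
claim follows.

\smallskip
$\bullet$ \emph{Fourth step: conclusion.}
Let $v_1,\dots,v_N$ be as in Definition~\ref{def:graph}. The space $H_1(\Gamma)$ has
a basis of integral cycles dual to the $N$ interior ridges containing these
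vertices. Let $\kk_0$ be the subfield generated over the initial field by the
indeterminates attached to all the other vertices. In this basis, the matrix of $Q$
is the sum of a matrix with entries in $\kk_0$ and of the diagonal matrix with
entries $t_{v_1},\dots,t_{v_N}$. These entries are non-constant rational functions
over $\kk_0$ in pairwise disjoint sets of variables. So they are algebraically
independent over $\kk_0$. The determinant of $Q$ is a polynomial in them with leading
term $t_{v_1}\cdots t_{v_N}$, hence it is not zero.
\end{proof}

\begin{proposition}\label{prop:same}
The exterior shifting and the symmetric shifting of $K_j(d,r)$ do not depend on $j$.
\end{proposition}

\begin{proof}
Write $B=B_j(d,r)$ and $K=\partial B$. Both shiftings of $K$ are determined by the
standard monomials of degree at most $d$. By Lemma~\ref{lem:boundary}, the
surjection $M(B)\to M(K)$ is bijective in degrees smaller than $d$. In degree $d$,
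its kernel has the $x_\tau$ as a basis. So $\cB(K)\subset\cB(B)$, with equality in
degrees smaller than $d$, and $\dim M(K)_d$ does not depend on $j$. In view of
Proposition~\ref{prop:filling}, we only have to study the degree $d$. We distinguish
three families of monomials.

\smallskip
$\bullet$ \emph{The monomials of $I^0$.} By Proposition~\ref{prop:rigid}, the map
$M(B)\to M(K)$ is injective on their span. As they are larger than all the others,
the standard ones are the same for $K$ and for $B$.

\smallskip
$\bullet$ \emph{The monomials with all indices $\geq2$ in the exterior case, or all
indices $\geq d+1$ in the symmetric case.} The standard ones correspond to the faces
of size $d$ of the shifting which do not contain $1$. Since $K$ is normal and
oriented, we have $\dim H_{d-1}(K)=1$. By Proposition~\ref{prop:known}, exactly one
of them is standard for $K$, namely $\theta_2\cdots\theta_{d+1}$, respectively
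$\theta_{d+1}^d$.

\smallskip
$\bullet$ \emph{The other monomials.} By the bounds of
Proposition~\ref{prop:filling}, those which are standard have the form
$$\theta_1\theta_3\cdots\theta_{d-1}\theta_{d+1}\theta_l,\qquad\text{respectively}
\qquad\theta_d\,\theta_{d+1}^{d-3}\,\theta_{d+2}\,\theta_l,$$
with $l\geq d+2$. By Proposition~\ref{prop:known}(a), the values of $l$ which occur
for $K$ form an interval starting at $d+2$. Its length is determined by
$\dim M(K)_d$ and by the two previous families. So it does not depend on $j$.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\ov p\neq\ov0,\ov t$, we have $D\geq4$. Suppose first that $\ov p(3)=1$.
Let $c$ be the largest integer such that $\ov p(c)=c-2$. As $\ov p\neq\ov t$, we have
$3\leq c\leq D-1$ and $\ov p(c+1)=c-2$. Set $d=D+1$ and $r=D-1-c$, so that
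$d-r=c+2\geq5$, and take $K_j=K_j(d,r)$. These complexes are normal oriented
pseudomanifolds of dimension $D$, by Lemma~\ref{lem:boundary} and
Proposition~\ref{prop:construction}. Properties (a) and (b) are
Proposition~\ref{prop:same}, and property (c) is Proposition~\ref{prop:IH}.

If $\ov p(3)=0$, the perversity $\ov t-\ov p$ takes the value $1$ at $3$ and is
different from $\ov t$. We take the complexes constructed for $\ov t-\ov p$ and we
apply the duality \eqref{eq:GM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\ov p=\ov0$ or $\ov p=\ov t$, the isomorphisms \eqref{eq:GM} express the
intersection Betti numbers as ordinary Betti numbers. These are preserved by each of
the two shiftings, by Proposition~\ref{prop:known}(b). For the other perversities,
Theorem~\ref{thm:B} provides pseudomanifolds with the same shiftings and different
intersection homologies.
\end{proof}

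\begin{remark}\label{rem:final}
We end with some comments on the scope of these results.

$\bullet$ For $D\leq3$, the only Goresky--MacPherson perversities are $\ov0$ and
$\ov t$. So four is the smallest dimension in which normal oriented examples can
exist. In dimension four, the two remaining perversities are the middle ones, and the
complexes $K_j(5,0)$ serve for both.

$\bullet$ The face algebra determines the complex, and hence its intersection
homology. Theorem~\ref{thm:B} shows that the information is lost in the passage to
the generic monomial basis. Any description of intersection homology by generic linear
forms must therefore use more than this basis.

$\bullet$ The examples for the middle perversities have strata of codimension three
whose link is a torus, so they are not Witt spaces. We do not know whether the
shifted complex of a normal oriented Witt space determines its middle intersection
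homology.
\end{remark}

\end{document}
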